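\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{ntheorem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\theoremnumbering{Alph}
\newtheorem{main}{{\bf Theorem}}

\title{K\"ahler groups and coabelian subgroups of products of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} We study the image of a K\"ahler group under a holomorphic map to a product of $r$ pairwise independent curves. We prove that it is virtually the kernel of a homomorphism to an Abelian group when $r\le 5$, and that this fails for every $r\ge 6$. As an application, we describe the K\"ahler subgroups of Coxeter groups which contain no product of six non-Abelian free groups.
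\end{abstract}

\section{Introduction}

In this note K\"ahler manifolds are compact and connected, and their fundamental groups are called {\it K\"ahler groups}; the books~\cite{abckt,pybook} present the general theory. Homomorphisms out of these groups are often governed by finitely many maps to Riemann surfaces. Py~\cite{py} proved this for homomorphisms to Coxeter groups: on a finite index subgroup, such a homomorphism factors through a product of surface groups and an Abelian group. One would then like to know the image in this product. Delzant and Gromov~\cite{dg} asked which subgroups of a product of surface groups come from K\"ahler manifolds, either as fundamental groups or as images under holomorphic maps (see also~\cite{li2}). Our aim is to decide whether these images are always, up to finite index, kernels of homomorphisms to Abelian groups.

Let us fix some terminology. A {\it hyperbolic curve} is a compact Riemann surface of genus at least $2$, and a {\it surface group} is the fundamental group of such a curve. Consider a holomorphic map
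$$f=(f_{1},\ldots ,f_{r}) : X\to S_{1}\times \cdots \times S_{r}$$
from a K\"ahler manifold to a product of hyperbolic curves. We write $\Pi_{i}=\pi_{1}(S_{i})$ and
$$G(f)=f_{\ast}(\pi_{1}(X))\subset \Pi_{1}\times \cdots \times \Pi_{r}.$$
We call $f$ {\it non-degenerate} if no $f_{i}$ is constant and if $(f_{i},f_{j}):X\to S_{i}\times S_{j}$ is onto whenever $i\neq j$. One can always reduce to this case. Constant components can be dropped. If two non-constant components do not define a surjective map, they both factor through the normalization of their joint image, which is a hyperbolic curve, and they can be replaced by this single map.

A subgroup $G$ of $\Pi_{1}\times \cdots \times \Pi_{r}$ is {\it virtually coabelian} if there are finite index subgroups $\Pi_{i}'\subset \Pi_{i}$ such that
$$[\Pi_{1}',\Pi_{1}']\times \cdots \times [\Pi_{r}',\Pi_{r}']\subset G.$$
Equivalently, $G\cap (\Pi_{1}'\times \cdots \times \Pi_{r}')$ is the kernel of a homomorphism from $\Pi_{1}'\times \cdots \times \Pi_{r}'$ to an Abelian group.

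Our two main results are the following.

\begin{main}\label{six} Let $C$ be the curve of genus $2$ with equation $y^{2}=x^{5}-1$. There exist a smooth projective surface $X$ and a non-degenerate holomorphic map $f:X\to C^{6}$ such that $G(f)$ is not virtually coabelian.
\end{main}

\begin{main}\label{five} Let $f$ be a non-degenerate holomorphic map from a K\"ahler manifold to a product of at most five hyperbolic curves. Then $G(f)$ is virtually coabelian, and so is its commutator subgroup.
\end{main}

Multiplying the surface of Theorem~\ref{six} by $C^{r-6}$, we obtain the exact threshold:

\begin{cor}\label{threshold} The group $G(f)$ is virtually coabelian for every non-degenerate holomorphic map $f$ from a K\"ahler manifold to a product of $r$ hyperbolic curves if and only if $r\le 5$.
\end{cor}

Here is how this compares with earlier work. Bridson, Howie, Miller and Short~\cite{bhms2002} proved that subgroups of products of surface groups with strong enough finiteness properties are virtually products; this is the result used in~\cite{py}. Dimca, Papadima and Suciu~\cite{dps} then found K\"ahler subgroups which are not virtually products, and Llosa Isenrich~\cite{li1} constructed many more. These groups are all virtually coabelian, as is every group $G(f)$, with $f$ non-degenerate, that we know of in the literature. Llosa Isenrich proved that a K\"ahler subdirect product of $r$ surface groups of type ${\rm F}_{k}$, with $k>r/2$, is virtually coabelian~\cite{li1}. He also treated the case of three factors, and that of smooth hypersurfaces~\cite{li2}.

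Group theory alone cannot decide the general case. The groups $G(f)$ are finitely presented and virtually contain a term of the lower central series, but finitely presented subdirect products of free groups which are not virtually coabelian exist as soon as there are four factors~\cite{bhms2013}. Theorem~\ref{five}, which assumes no finiteness property, shows that this does not happen for K\"ahler images with four or five factors. Theorem~\ref{six} shows that it does happen with six.

Combining Theorem~\ref{five} with the factorization theorem of~\cite{py}, we also get a statement about K\"ahler groups themselves. We denote by $F_{2}$ the free group of rank $2$.

\begin{cor}\label{cox} Let $\Gamma$ be a K\"ahler group which embeds in a Coxeter group and does not contain $(F_{2})^{6}$. Then a finite index subgroup of $\Gamma$ is isomorphic to the kernel of a homomorphism from $\Z^{l}\times \Pi_{1}\times \cdots \times \Pi_{r}$ to an Abelian group, where $l\ge 0$, $r\le 5$ and the $\Pi_{i}$ are surface groups.
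\end{cor}

This applies to every K\"ahler subgroup of a product of at most five surface groups, since such a product embeds in a Coxeter group and does not contain $\Z^{6}$.

We stress that Theorem~\ref{six} concerns images: we do not claim that $f_{\ast}$ is injective. Whether a K\"ahler group can itself be a subgroup of a product of six or more surface groups without being virtually coabelian is not decided here.

As in~\cite{py}, we pass to a finite cover, collect the relevant maps to curves, and appeal to the theory of subdirect products. The additional step is to look at the {\it web} formed by the fibers of these maps. We show that the only obstruction to being virtually coabelian is a quadratic relation between $1$-forms pulled back from the curves. Such a relation forces the web to have many Abelian relations, and with five curves there is not enough room for them. With six curves, we obtain one by intersecting two theta divisors on an Abelian surface. Our model is the five-term relation of the dilogarithm (Remark~\ref{dilog}). The surface $X$ is a Galois closure. Galois closures were used to produce $1$-forms with special properties by Bastianelli, Pirola and Stoppino~\cite{bps}, and their fundamental groups are studied for instance in~\cite{liedtke}.

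Section~\ref{background} gathers the known facts that we need. The two theorems and Corollary~\ref{cox} are proved in Section~\ref{proofs}.

\section{Subdirect products and webs}\label{background}

We denote by $\gamma_{k}(\Pi)$ the terms of the lower central series of a group $\Pi$, with $\gamma_{1}(\Pi)=\Pi$, and we put ${\rm gr}_{k}(\Pi)=\gamma_{k}(\Pi)/\gamma_{k+1}(\Pi)$.

Let $f$ be non-degenerate. The projection of $G(f)$ to $\Pi_{i}\times \Pi_{j}$ has finite index. Indeed, $(f_{i},f_{j})$ lifts to the covering of $S_{i}\times S_{j}$ defined by this projection. The image of the lifted map is a compact analytic set of dimension $2$, so the covering is compact. Hence $G(f)$ is finitely presented by~\cite[Theorem A]{bhms2013}, and the next proposition applies to it. The proposition comes from~\cite{bm,bhms2013}; we include its short proof.

\begin{prop}\label{vsp} Let $r\ge 2$ and let $G\subset \Pi_{1}\times \cdots \times \Pi_{r}$ be a subgroup whose projection to each pair of factors has finite index. There are finite index subgroups $\Pi_{i}'\subset \Pi_{i}$ such that $G'=G\cap \prod_{i}\Pi_{i}'$ projects onto each $\Pi_{i}'$ and contains each $\gamma_{r-1}(\Pi_{i}')$.
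\end{prop}
{\it Proof.} Let $p_{i}$ be the projection to $\Pi_{i}$. The group
$$M_{i}=\bigcap_{j\neq i}p_{i}(G\cap \ker p_{j})$$
has finite index in $\Pi_{i}$. Take $r-1$ elements $m_{j}\in M_{i}$, indexed by $j\neq i$, and lift $m_{j}$ to $G\cap \ker p_{j}$. The iterated commutator of the lifts has trivial $j$-th coordinate for all $j\neq i$. Its $i$-th coordinate is the iterated commutator of the $m_{j}$. Thus $\gamma_{r-1}(M_{i})\subset G$. It remains to put $G'=G\cap \prod_{i}M_{i}$ and $\Pi_{i}'=p_{i}(G')$.\hfill $\Box$

\medskip

Finite index subgroups $\Pi_{i}'\subset \Pi_{i}$ define finite covers $S_{i}'\to S_{i}$ and $X'\to X$, the latter with group $f_{\ast}^{-1}(\prod_{i}\Pi_{i}')$. We call the induced map $f':X'\to \prod_{i}S_{i}'$ a {\it lift} of $f$. It is non-degenerate if $f$ is, and $G(f')=G(f)\cap \prod_{i}\Pi_{i}'$.

We will have to distinguish the exterior product of differential forms from the formal exterior product in $\Lambda^{2}H^{1}$. We keep the symbol $\wedge$ for the first one and write
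$$\alpha \barwedge \beta =\alpha \otimes \beta -\beta \otimes \alpha$$
for the second one. On a K\"ahler manifold we identify $H^{1}(X,\C)$ with the space of sums of a holomorphic and an antiholomorphic $1$-form. This identification is compatible with pull-back by holomorphic maps.

For a hyperbolic curve $S$ with fundamental group $\Pi$, let
$$K(S)=\ker \left(\Lambda^{2}H^{1}(S,\C)\to H^{2}(S,\C)\right)$$
be the kernel of the cup product. By the standard presentation of $\Pi$, the commutator map identifies ${\rm gr}_{2}(\Pi)$ with the quotient of $\Lambda^{2}H_{1}(S,\Z)$ by the class of the surface relation. So $K(S)$ is the dual of ${\rm gr}_{2}(\Pi)\otimes \C$. A {\it quadratic relation} for $f$ is a tuple $(\kappa_{1},\ldots ,\kappa_{r})\in K(S_{1})\oplus \cdots \oplus K(S_{r})$ such that
$$f_{1}^{\ast}\kappa_{1}+\cdots +f_{r}^{\ast}\kappa_{r}=0\quad \text{in }\Lambda^{2}H^{1}(X,\C).$$

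We turn to webs. A {\it $k$-web} on a connected complex surface $U$ is given by $k$ holomorphic submersions $u_{1},\ldots ,u_{k}$ to Riemann surfaces, whose fibers are pairwise transverse at every point. An {\it Abelian relation} of the web is a tuple $(c_{1},\ldots ,c_{k})$ of closed holomorphic $1$-forms on $U$ such that $c_{i}$ vanishes along the fibers of $u_{i}$ and $c_{1}+\cdots +c_{k}=0$. The following bound is due to Bol; see~\cite[Ch. 2]{pp}.

\begin{prop}\label{bol} The Abelian relations of a $k$-web form a vector space of dimension at most $(k-1)(k-2)/2$.
\end{prop}

Finally, we need the trace of a holomorphic form; see~\cite{griffiths}.

\begin{prop}\label{trace} Let $p:Z\to B$ be a surjective morphism between smooth projective varieties of the same dimension, and let $\alpha$ be a holomorphic $1$-form on $Z$. The sum of the pull-backs of $\alpha$ by the local inverse branches of $p$, defined where $p$ is an unramified covering, extends to a holomorphic $1$-form $\Tr(\alpha)$ on $B$.
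\end{prop}

\section{Proofs}\label{proofs}

Both theorems rest on the following criterion.

\begin{prop}\label{criterion} For a non-degenerate map $f$, the following are equivalent.
\begin{enumerate}
\item The group $G(f)$ is virtually coabelian.
\item No lift of $f$ has a non-zero quadratic relation.
\item The commutator subgroup of $G(f)$ is virtually coabelian.
\end{enumerate}
\end{prop}
{\it Proof.} All three statements hold when $r=1$, so let $r\ge 2$. It is clear that 3 implies 1.

{\it 1 implies 2.} Property 1 passes to lifts, so it suffices to show that a quadratic relation $(\kappa_{i})$ for $f$ itself is zero. We use iterated integrals~\cite{chen}. For $1$-forms $\alpha ,\beta$ and a loop $\gamma$, put
$$\int_{\gamma}\alpha \otimes \beta =\int_{0}^{1}\left(\int_{0}^{t}\gamma^{\ast}\alpha \right)\gamma^{\ast}\beta ,$$
and extend this linearly to tensors.

Write $\kappa_{i}=\sum_{k}\alpha_{k}\otimes \beta_{k}$. Since $\kappa_{i}\in K(S_{i})$, the $2$-form $\sum_{k}\alpha_{k}\wedge \beta_{k}$ is exact. It is therefore equal to $-dd^{c}\varphi_{i}$ for a smooth function $\varphi_{i}$ on $S_{i}$. Define
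$$J_{i}(\gamma)=\int_{\gamma}\kappa_{i}+\int_{\gamma}d^{c}\varphi_{i}.$$
On the universal cover of $S_{i}$, let $A_{k}$ be the primitive of $\alpha_{k}$ which vanishes at the base point. Then $J_{i}(\gamma)$ is the integral of the closed form $\sum_{k}A_{k}\beta_{k}+d^{c}\varphi_{i}$ along the lift of $\gamma$. So $J_{i}$ is a function on $\Pi_{i}$. Viewing $\kappa_{i}$ as an alternating form on $H_{1}(S_{i},\C)$, we have
$$J_{i}(\gamma \delta)=J_{i}(\gamma)+J_{i}(\delta)+\kappa_{i}(\gamma ,\delta),\qquad \text{hence}\qquad J_{i}([\gamma ,\delta])=2\kappa_{i}(\gamma ,\delta).$$

The tensor $\sum_{i}f_{i}^{\ast}\kappa_{i}$ vanishes. Taking exterior products, we find that $\sum_{i}\varphi_{i}\circ f_{i}$ is pluriharmonic on $X$, hence constant. It follows that
$$J_{1}(\gamma_{1})+\cdots +J_{r}(\gamma_{r})=0\quad \text{for all }(\gamma_{1},\ldots ,\gamma_{r})\in G(f).$$
If $G(f)$ contains $[\Pi_{i}',\Pi_{i}']$, this gives $\kappa_{i}(\gamma ,\delta)=0$ for all $\gamma ,\delta \in \Pi_{i}'$. A finite index subgroup of $\Pi_{i}$ spans $H_{1}(S_{i},\C)$, so $\kappa_{i}=0$.

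{\it 2 implies 3.} Put $G=G(f)$, $D=\prod_{i}\Pi_{i}$ and $c=r-1$. By Proposition~\ref{vsp}, after replacing $f$ by a lift we may assume that $G$ projects onto each $\Pi_{i}$ and contains $\gamma_{c}(D)$. Then $[G,G]$ contains $[G,\gamma_{c}(\Pi_{i})]=\gamma_{c+1}(\Pi_{i})$ for each $i$. Thus $\gamma_{c+1}(D)\subset [G,G]$.

We claim that the image of $\gamma_{k}(G)$ in ${\rm gr}_{k}(D)=\bigoplus_{i}{\rm gr}_{k}(\Pi_{i})$ has finite index for every $k\ge 2$. The transpose of the commutator map
$$\Lambda^{2}H_{1}(X,\C)\to {\rm gr}_{2}(D)\otimes \C$$
is the map $(\kappa_{i})\mapsto \sum_{i}f_{i}^{\ast}\kappa_{i}$, which is injective by hypothesis. This proves the claim for $k=2$. Suppose that the image of $\gamma_{k}(G)$ contains $n\cdot {\rm gr}_{k}(\Pi_{i})$. Taking commutators with elements of $G$, whose $i$-th coordinate is arbitrary, we see that the image of $\gamma_{k+1}(G)$ contains $n\cdot {\rm gr}_{k+1}(\Pi_{i})$. The claim follows by induction.

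Let $H$ be the image of $[G,G]$ in the finitely generated nilpotent group $Q=D/\gamma_{c+1}(D)$. By the claim, $H$ has finite index in $[Q,Q]$. By Mal'cev's theorem, $H$ is closed in the profinite topology of $Q$~\cite[Ch. 1]{segal}. Separating $H$ from its finitely many other cosets in $[Q,Q]$, we get a finite index subgroup $Q_{0}\subset Q$ with $Q_{0}\cap [Q,Q]\subset H$. The preimage $D_{0}$ of $Q_{0}$ in $D$ satisfies $[D_{0},D_{0}]\subset [G,G]$, and we take $\Pi_{i}'=D_{0}\cap \Pi_{i}$.\hfill $\Box$

\medskip

We can now construct our example.

\medskip

{\it Proof of Theorem~\ref{six}.} Let $B$ be the Jacobian of $C$, and embed $C$ in $B$ as a theta divisor. The automorphism of order $5$ of $C$ induces an automorphism $\zeta$ of $B$. Its characteristic polynomial on $H_{1}(B,\Q)$ is the fifth cyclotomic polynomial, and the Rosati involution sends it to $\zeta^{-1}$. The element $u=1+\zeta$ is a unit of $\Z[\zeta]$, hence an automorphism of $B$. Put $C'=u^{-1}(C)$; this curve is isomorphic to $C$. We have $C\cdot C=2$, and the trace formula of~\cite[\S 21, Theorem 1]{mumford} gives
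$$C\cdot C'=\frac{1}{2}\,{\rm tr}\left(2+\zeta +\zeta^{-1}\;\vert \;H_{1}(B,\Q)\right)=\frac{8-1-1}{2}=3.$$
So the map
$$p:C\times C'\to B,\qquad p(x,y)=x-y,$$
has degree $3$.

Let $B^{\circ}$ be a dense Zariski open set over which $p$ is an unramified covering. Consider the variety of triples $\big((x_{1},y_{1}),(x_{2},y_{2}),(x_{3},y_{3})\big)$ of distinct points of $C\times C'$ which lie over the same point $\tau \in B^{\circ}$. Choose a connected component of this variety, and let $X$ be a desingularization of its closure in $(C\times C')^{3}$. We get holomorphic maps $x_{i}:X\to C$, $y_{i}:X\to C'$ and $\tau :X\to B$ such that
$$x_{1}-y_{1}=x_{2}-y_{2}=x_{3}-y_{3}=\tau .$$
We put $f=(x_{1},x_{2},x_{3},y_{1},y_{2},y_{3})$.

\begin{lemma}\label{nondeg} The map $f$ is non-degenerate.
\end{lemma}
{\it Proof of the lemma.} Work on a small open set of $X$ which $\tau$ identifies with an open set of $B^{\circ}$. There each $(x_{i},y_{i})$ is a local inverse of $p$. The fiber of $x_{i}$ through a point is an open piece of the curve $x_{i}-C'\subset B$, and the fiber of $y_{j}$ is an open piece of $C-y_{j}$. If two components of $f$ did not define a surjective map, they would have the same fibers locally, and the two corresponding irreducible curves of $B$ would coincide.

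If $x_{i}-C'=C-y_{j}$, then $C$ and $C'$ are numerically equivalent, which contradicts $C\cdot C'\neq C\cdot C$. If $x_{i}-C'=x_{j}-C'$ with $i\neq j$, then $C'$ is invariant under translation by $x_{i}-x_{j}$. This element is non-zero, since $x_{i}=x_{j}$ would give $y_{i}=y_{j}$. But no non-trivial finite group acts freely and holomorphically on a curve of genus $2$. The case of $y_{i}$ and $y_{j}$ is the same.\hfill $\Box$

\medskip

Let $a,b$ be a basis of the holomorphic $1$-forms of $B$. Their restrictions to $C$ are linearly independent and have zero exterior product, so $a\barwedge b$ is a non-zero element of $K(C)$. The same holds for $C'$. Consider
$$\Theta =\sum_{i=1}^{3}\left(x_{i}^{\ast}a\barwedge x_{i}^{\ast}b-y_{i}^{\ast}a\barwedge y_{i}^{\ast}b\right)\in \Lambda^{2}H^{0}(X,\Omega^{1}).$$
The forms $a$ and $b$ are translation invariant, so $y_{i}^{\ast}a=x_{i}^{\ast}a-\tau^{\ast}a$ and $y_{i}^{\ast}b=x_{i}^{\ast}b-\tau^{\ast}b$. Substituting, we get
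$$\Theta =\tau^{\ast}a\barwedge \Big(\sum_{i}x_{i}^{\ast}b\Big)+\Big(\sum_{i}x_{i}^{\ast}a\Big)\barwedge \tau^{\ast}b-3\,\tau^{\ast}a\barwedge \tau^{\ast}b.$$
The points $(x_{i},y_{i})$ fill a whole fiber of $p$. By Proposition~\ref{trace}, the forms $\sum_{i}x_{i}^{\ast}a$ and $\sum_{i}x_{i}^{\ast}b$ are therefore pulled back from $B$ by $\tau$. Hence
$$\Theta =\lambda \;\tau^{\ast}a\barwedge \tau^{\ast}b$$
for some $\lambda \in \C$.

Now replace $\barwedge$ by $\wedge$. Each term in the definition of $\Theta$ becomes the pull-back of a holomorphic $2$-form on a curve, and so vanishes. On the other hand $\tau^{\ast}(a\wedge b)\neq 0$. Thus $\lambda =0$ and $\Theta =0$. This is a non-zero quadratic relation for $f$. By Proposition~\ref{criterion}, $G(f)$ is not virtually coabelian.\hfill $\Box$

\begin{rem} The same argument applies to any two smooth curves $C,C'$ of genus at least $2$ on an Abelian surface, provided that neither is invariant under a non-zero translation and that $C$ is not a translate of $-C'$. It gives a non-degenerate map to $C^{m}\times (C')^{m}$, with $m=C\cdot C'$, whose group is not virtually coabelian.
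\end{rem}

{\it Proof of Theorem~\ref{five}.} Lifts of $f$ are non-degenerate. By Proposition~\ref{criterion}, it is therefore enough to show that a non-degenerate map to at most five curves has no non-zero quadratic relation. We suppose that there is one, and begin with three reductions.

First, the space of quadratic relations is stable under the Hodge decomposition and under complex conjugation. So we can choose a non-zero relation $(\kappa_{i})$ which is either of type $(2,0)$, or real and of type $(1,1)$.

Second, we forget the curves for which $\kappa_{i}=0$. Each $f_{i}^{\ast}$ is injective, so $2\le r\le 5$.

Third, we may assume that $X$ is a smooth projective surface. Indeed, the validity of the relation depends only on the linear relations between the forms pulled back from the $S_{i}$, and these hold on the projective variety $f(X)$. We can thus replace $X$ by a general complete intersection surface in a desingularization of $f(X)$. The new map is still non-degenerate, and the $f_{i}$ define an $r$-web on a dense Zariski open set.

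Let $A_{i}\subset H^{0}(S_{i},\Omega^{1})$ be the smallest subspace such that $\kappa_{i}$ lies in $\Lambda^{2}A_{i}$ in the first case, or in $A_{i}\barwedge \overline{A_{i}}$ in the second case. Then $\kappa_{i}$ defines a non-degenerate form $q_{i}$ on the dual $A_{i}^{\ast}$, which is alternating in the first case and Hermitian (up to a factor $\sqrt{-1}$) in the second. We have
$$\rho_{i}:=\dim A_{i}\ge 2.$$
This is clear in the first case. In the second case, the condition $\kappa_{i}\in K(S_{i})$ says that the matrix of $\kappa_{i}$ in an $L^{2}$-orthonormal basis has trace zero, so it cannot have rank $1$.

Put $A=\bigoplus_{i}A_{i}$ and
$$R=\Big\{(c_{1},\ldots ,c_{r})\in A\;:\;\sum_{i}f_{i}^{\ast}c_{i}=0\Big\}.$$
The elements of $R$ are Abelian relations of the web. Let $R_{i}\subset R$ be the subspace defined by $c_{i}=0$, and let $W\subset A^{\ast}=\bigoplus_{i}A_{i}^{\ast}$ be the annihilator of $R$.

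\begin{lemma}\label{count} We have $r=5$. Moreover $\dim W=5$, and $\rho_{i}=2$ and $\dim R_{i}=3$ for all $i$.
\end{lemma}
{\it Proof of the lemma.} The space $A/R$ injects into $H^{0}(X,\Omega^{1})$, and its dual is $W$. So the quadratic relation means that $W$ is totally isotropic for the non-degenerate form $q=\bigoplus_{i}q_{i}$. Hence $\dim W\le \frac{1}{2}\dim A$ and $\dim R\ge \frac{1}{2}\dim A$. In particular $R\neq 0$, which forces $r\ge 3$.

Since $R\cap A_{i}=0$, the projection $W\to A_{i}^{\ast}$ is onto. A vector of $W\cap A_{i}^{\ast}$ is thus orthogonal to all of $A_{i}^{\ast}$ for $q_{i}$, and must vanish. Dually, the projection $R\to A_{i}$ is onto, so that $\dim R=\rho_{i}+\dim R_{i}$. We apply Proposition~\ref{bol} to the web obtained by omitting $f_{i}$, and get
\begin{equation}\label{ineq}
\frac{1}{2}\sum_{j}\rho_{j}\le \dim R\le \rho_{i}+\frac{(r-2)(r-3)}{2}.
\end{equation}
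Choose $i$ with $\rho_{i}$ minimal. The left-hand side is at least $r\rho_{i}/2$, so $\rho_{i}\le r-3$. Hence $r=5$ and $\rho_{i}=2$. Now~\eqref{ineq} reads $\frac{1}{2}\sum_{j}\rho_{j}\le \dim R\le 5$. So every $\rho_{j}$ equals $2$ and $\dim R=5$. The lemma follows.\hfill $\Box$

\medskip

The pencil $A_{i}$ defines a non-constant map
$$t_{i}:S_{i}\to \PP(A_{i}^{\ast})\simeq \PP^{1}.$$
Away from the base points of $A_{i}$, it sends $s$ to the line of $A_{i}^{\ast}$ spanned by evaluation on a tangent vector at $s$.

\begin{lemma}\label{sheets} Let $\sigma$ be a biholomorphism between two discs of $S_{1}$ such that $t_{1}\circ \sigma =t_{1}$. Then $\sigma^{\ast}a=a$ for all $a\in A_{1}$.
\end{lemma}
{\it Proof of the lemma.} Let $X^{\circ}$ be the dense Zariski open set of points $x$ at which the $f_{i}$ form a web, and such that no $f_{i}(x)$ is a base point of $A_{i}$ or a critical point of $t_{i}$. Write $\ell_{i}=t_{i}\circ f_{i}$.

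For $x\in X^{\circ}$, a tangent vector $v\in T_{x}X$ defines the linear form $(c_{i})\mapsto \sum_{i}c_{i}(df_{i}(v))$ on $A$, which belongs to $W$. Its $i$-th component lies on the line $\ell_{i}(x)$, and vanishes only if $df_{i}(v)=0$. In this way we obtain a $2$-dimensional subspace
$$P_{x}\subset W\cap \big(\ell_{1}(x)\oplus \cdots \oplus \ell_{5}(x)\big),$$
and by transversality a non-zero vector of $P_{x}$ has at most one vanishing component.

The map $(f_{1},f_{2})$ is onto, is a local biholomorphism on $X^{\circ}$, and sends $X-X^{\circ}$ into a proper analytic subset of $S_{1}\times S_{2}$. So there exist a small connected open set $U\subset X^{\circ}$ and an open holomorphic embedding $\Phi :U\to X^{\circ}$ with
$$f_{1}\circ \Phi =\sigma \circ f_{1},\qquad f_{2}\circ \Phi =f_{2}.$$
In particular $\ell_{1}\circ \Phi =\ell_{1}$ and $\ell_{2}\circ \Phi =\ell_{2}$.

A $2$-web has no non-zero Abelian relation, so $R\cap (A_{1}\oplus A_{2})=0$ and $W\to A_{1}^{\ast}\oplus A_{2}^{\ast}$ is onto. For $x\in U$, the preimage in $W$ of $\ell_{1}(x)\oplus \ell_{2}(x)$ thus has dimension $3$. It contains both $P_{x}$ and $P_{\Phi (x)}$, so these planes share a non-zero vector. At least two of the last three components of this vector are non-zero, and for the corresponding indices we have $\ell_{i}(\Phi (x))=\ell_{i}(x)$. The connected set $U$ is not the union of three proper analytic subsets. After renumbering, we therefore have
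$$\ell_{i}\circ \Phi =\ell_{i}\quad \text{on $U$, for }i=1,2,4,5.$$

Fix one of these indices. Shrinking $U$, choose a basis $a,b$ of $A_{i}$ with $f_{i}^{\ast}b$ nowhere zero on $U$, and put $t=(a/b)\circ f_{i}$. Near $U$ and $\Phi (U)$ we have $f_{i}^{\ast}b=g\,dt$ and $f_{i}^{\ast}a=tg\,dt$, for a holomorphic function $g$ without zeros. Since $t\circ \Phi =t$, the function $\lambda_{i}=(g\circ \Phi)/g$ satisfies
$$\Phi^{\ast}f_{i}^{\ast}c=\lambda_{i}\,f_{i}^{\ast}c\quad \text{for all }c\in A_{i}.$$
Note that $\lambda_{2}=1$, and that the forms $(\lambda_{i}-1)f_{i}^{\ast}c$ are closed.

Let $(c_{1},c_{2},0,c_{4},c_{5})\in R_{3}$. We pull back the identity $\sum_{i}f_{i}^{\ast}c_{i}=0$ by $\Phi$ and subtract the original identity:
$$(\lambda_{1}-1)f_{1}^{\ast}c_{1}+(\lambda_{4}-1)f_{4}^{\ast}c_{4}+(\lambda_{5}-1)f_{5}^{\ast}c_{5}=0.$$
This defines a linear map from $R_{3}$ to the space of Abelian relations of the $3$-web $(f_{1},f_{4},f_{5})$ on $U$. By Proposition~\ref{bol} and Lemma~\ref{count}, its kernel has dimension at least $2$. Suppose that $\lambda_{1}$ is not identically $1$. Then the elements of the kernel satisfy $c_{1}=0$, and are Abelian relations of the $3$-web $(f_{2},f_{4},f_{5})$. This contradicts Proposition~\ref{bol}. So $\lambda_{1}=1$, and $\sigma^{\ast}a=a$ holds on an open set, hence on the whole disc.\hfill $\Box$

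\medskip

Take a non-zero $a\in A_{1}$. By Lemma~\ref{sheets}, all the local inverse branches of $t_{1}$ pull $a$ back to the same form, so that
$$t_{1}^{\ast}\Tr(a)=\deg (t_{1})\,a.$$
But $\Tr(a)$ is a holomorphic $1$-form on $\PP^{1}$, hence is zero. This contradiction proves Theorem~\ref{five}.\hfill $\Box$

\medskip

For Corollary~\ref{cox} we need the main result of~\cite{py}, which is obtained by applying the work of Gromov and Schoen~\cite{gs} to the actions of a Coxeter group on trees:

\begin{center}
{\it Given a K\"ahler manifold $X$ and a homomorphism $\varphi$ from $\pi_{1}(X)$ to a Coxeter group, there are a finite cover $X_{0}$, with group $\Gamma_{0}$, and finitely many fibrations of $X_{0}$ over hyperbolic $2$-orbifolds $\Sigma_{i}$, such that $\varphi$ is trivial on the kernel of $\Gamma_{0}\to H_{1}(\Gamma_{0},\Z)\times \prod_{i}\pi_{1}^{orb}(\Sigma_{i})$.}
\end{center}

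{\it Proof of Corollary~\ref{cox}.} Write $\Gamma =\pi_{1}(X)$ and apply this result to an injective homomorphism. Choose a torsion-free finite index subgroup in each factor of the target. We obtain a finite cover $X_{1}$ with group $\Gamma_{1}$, a holomorphic map $f:X_{1}\to S_{1}\times \cdots \times S_{r}$ to a product of hyperbolic curves, and a homomorphism $\psi :\Gamma_{1}\to \Z^{l}$ such that
$$(\psi ,f_{\ast}):\Gamma_{1}\to \Z^{l}\times \Pi_{1}\times \cdots \times \Pi_{r}$$
is injective. The reduction described in the introduction preserves injectivity, so we may assume that $f$ is non-degenerate. If $r=0$, there is nothing more to prove.

Identify $\Gamma_{1}$ with its image. Its commutator subgroup is $\{0\}\times [G(f),G(f)]$. By Proposition~\ref{vsp} when $r\ge 2$, and trivially when $r=1$, this subgroup contains a non-Abelian free subgroup of each $\Pi_{i}$. So $\Gamma$ contains $(F_{2})^{r}$, and $r\le 5$. By Theorem~\ref{five}, there are finite index subgroups $\Pi_{i}'\subset \Pi_{i}$ such that $\Gamma_{1}$ contains the commutator subgroup of $D'=\Z^{l}\times \prod_{i}\Pi_{i}'$. Then $\Gamma_{1}\cap D'$ has finite index in $\Gamma$ and is normal in $D'$, with Abelian quotient.\hfill $\Box$

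\begin{rem}\label{dilog} Compactness cannot be dropped from Theorem~\ref{five}. The moduli space $M_{0,5}$ carries five cross-ratios $u_{i}$, indexed by $\Z/5\Z$, with values in $\C-\{0,1\}$ and such that $1-u_{i}=u_{i-1}u_{i+1}$. They satisfy
$$\sum_{i}d\log u_{i}\barwedge d\log (1-u_{i})=0,$$
which is the identity behind the five-term relation of the dilogarithm. The iterated integrals in the proof of Proposition~\ref{criterion}, with $\varphi_{i}=0$, show that the image of $\pi_{1}(M_{0,5})$ in $(F_{2})^{5}$ is not virtually coabelian. This relation has exactly the numerical type allowed by Lemma~\ref{count}. It escapes the last step of our proof because its forms have poles.
\end{rem}

\begin{thebibliography}{99}

\bibitem{abckt} J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo, {\it Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

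\bibitem{bps} F.~Bastianelli, G.~P.~Pirola and L.~Stoppino, {\it Galois closure and Lagrangian varieties}, Adv. Math. 225 (2010).

\bibitem{bhms2002} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, {\it The subgroups of direct products of surface groups}, Geom. Dedicata 92 (2002).

\bibitem{bhms2013} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, {\it On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013).

\bibitem{bm} M.~R.~Bridson and C.~F.~Miller III, {\it Structure and finiteness properties of subdirect products of groups}, Proc. London Math. Soc. 98 (2009).

\bibitem{chen} K.-T.~Chen, {\it Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).

\bibitem{dg} T.~Delzant and M.~Gromov, {\it Cuts in K\"ahler groups}, in Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. 248, Birkh\"auser, 2005.

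\bibitem{dps} A.~Dimca, \c{S}.~Papadima and A.~I.~Suciu, {\it Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. 629 (2009).

\bibitem{griffiths} P.~A.~Griffiths, {\it Variations on a theorem of Abel}, Invent. Math. 35 (1976).

\bibitem{gs} M.~Gromov and R.~Schoen, {\it Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem{liedtke} C.~Liedtke, {\it Fundamental groups of Galois closures of generic projections}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{li1} C.~Llosa Isenrich, {\it K\"ahler groups and subdirect products of surface groups}, Geom. Topol. 24 (2020).

\bibitem{li2} C.~Llosa Isenrich, {\it Complex hypersurfaces in direct products of Riemann surfaces}, Algebr. Geom. Topol. 24 (2024).

\bibitem{mumford} D.~Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

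\bibitem{pp} J.~V.~Pereira and L.~Pirio, {\it An invitation to web geometry}, IMPA Monographs 2, Springer, 2015.

\bibitem{py} P.~Py, {\it Coxeter groups and K\"ahler groups}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem{pybook} P.~Py, {\it Lectures on K\"ahler groups}, Princeton University Press, 2025.

\bibitem{segal} D.~Segal, {\it Polycyclic groups}, Cambridge Tracts in Math. 82, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
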